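\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\M}{{\mathcal M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Uniform Localization Without KAM Iteration]{Uniformly Localized Limit-Periodic Schr\"odinger Operators Without KAM Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of a theorem of Damanik and Gan: over a minimal translation of a Cantor group, there is a continuous sampling function for which every associated Schr\"odinger operator has an orthonormal basis of eigenvectors obeying one and the same exponential bound. The KAM iteration behind the original proof is replaced by a single power series, whose convergence follows from an elementary induction. The growth condition that Damanik and Gan impose on the group is not needed.
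\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the theorem of Damanik and Gan \cite{dg} that a limit-periodic Schr\"odinger operator on $\ell^2(\Z)$ can be localized uniformly in both the energy and the element of the hull. Our goal is to prove it from first principles and with as little machinery as possible.

Uniform localization of eigenfunctions was singled out by del Rio, Jitomirskaya, Last, and Simon \cite{djls}, who showed that it fails for the Anderson model and the almost Mathieu operator. Limit-periodic operators that do have the property go back to P\"oschel \cite{p}. Following Craig \cite{cr}, he prescribes the eigenvalues and solves for the potential. The eigenvalues have to form a distal sequence, which means that those attached to nearby sites are not too close. The resulting small divisor problem is solved by a KAM iteration.

Damanik and Gan work in Avila's framework \cite{a} of sampling functions on Cantor groups. Under a growth condition on the group, they construct a distal sequence with polynomial separation, apply P\"oschel's theorem to it, and pass from one potential to its hull by taking limits. Han \cite{h} later showed that this last step is automatic for minimal dynamics. The other treatments known to us \cite{df,dg2,g} also rely on P\"oschel's theorem, so that a complete proof along these lines includes the KAM iteration.

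We avoid the iteration by means of the following observation. Suppose the eigenvalues attached to sites at distance $n$ differ by at least $1/(Kn)$. The $k$-th order of perturbation theory in the hopping term only connects sites at distance at most $k$, so the small divisors cost a factor $Kk$ at that order. On the other hand, if the diagonalizing matrix is obtained from a differential equation in the coupling constant, integration gains a factor $1/k$. The two factors cancel, and what remains is a recursion with no small divisors in it. To use this, we show that every Cantor group with a minimal translation carries a continuous function with this linear separation. No growth condition enters, and the whole hull is treated at once.

Several ingredients are borrowed. The inverse formulation and the use of an algebra of matrices normed through their diagonals come from \cite{cr,p}, and P\"oschel's dyadic example already has linear separation. Generating a conjugacy by a differential equation in a parameter is the path method of Moser \cite{m} and the Lie transform of Deprit \cite{de}. Trading the loss of one derivative against one integration is the mechanism of the Cauchy--Kovalevskaya theorem; compare \cite{n}. Our eigenvalues form a van der Corput sequence with permuted digits in the sense of Faure \cite{f}, and linearly separated sequences were studied for their own sake by Chung and Graham \cite{cg}. Kachkovskiy, Parnovski, and Shterenberg \cite{kps} proved convergence of perturbation series for unbounded monotone quasi-periodic potentials by tracking cancellations between terms; no such analysis is needed here. To our knowledge, the majorant argument of Section~\ref{sec:diag} has not been used for this problem before, and Proposition~\ref{prop:distal} is new for general Cantor groups.

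\section{Model and Result}

Given a homeomorphism $T$ of a compact space $\Omega$ and $f \in C(\Omega,\R)$, we study the operators
\begin{equation}\label{equ:oper}
[H_\om u](n) = u(n+1) + u(n-1) + f(T^n\om)\,u(n), \qquad \om \in \Omega,
\end{equation}
in $\ell^2(\Z)$. The standard basis of $\ell^2(\Z)$ is denoted by $\{\delta_n\}$.

\begin{defn}
The operator $H_\om$ has ULE {\rm (}uniformly localized eigenfunctions{\rm )} with constants $c,r>0$ if there is a complete set of eigenfunctions, each of which obeys $|u(n)| \le c e^{-r|n-m|}$ for some $m \in \Z$ and all $n \in \Z$.
\end{defn}

\begin{defn}
A Cantor group is a compact Abelian group that is totally disconnected and has no isolated points. Its identity is denoted by $e$. A minimal translation is a map $T\om = \om\cdot\om_0$ all of whose orbits are dense.
\end{defn}

The main theorem of \cite{dg} assumes that $\Omega$ satisfies a condition called $\mathscr A$, namely that $\log n_{k+1}/\log n_k$ is bounded along the maximal frequency integer set $\{n_k\}$ of $\Omega$. It asserts that, for a suitable $f$, ULE and uniform dynamical localization hold for all $\om$ with constants independent of $\om$. It is therefore contained in the following result.

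\begin{thm}\label{thm:main}
Let $T$ be a minimal translation of a Cantor group $\Omega$, and let $r>0$. There is $f \in C(\Omega,\R)$ such that for every $\om \in \Omega$, the operator $H_\om$ has an orthonormal basis of eigenfunctions $\{\psi_{\om,m}\}_{m\in\Z}$ with
\begin{equation}\label{equ:ule}
|\psi_{\om,m}(n)| \le 2 e^{-r|n-m|}, \qquad n,m \in \Z,
\end{equation}
and moreover
\begin{equation}\label{equ:udl}
\sup_{t\in\R} \left|\left\langle \delta_n, e^{-itH_\om}\delta_m\right\rangle\right| \le 2 e^{-r|n-m|}, \qquad n,m \in \Z.
\end{equation}
\end{thm}

Section~\ref{sec:cantor} records the one fact about Cantor groups that we need. The eigenvalues are constructed in Section~\ref{sec:distal}, the potential and the eigenfunctions in Section~\ref{sec:diag}, and the theorem is deduced in Section~\ref{sec:proof}. We quote only two results, both classical: the existence of small open subgroups in a totally disconnected compact group, and Dirichlet's approximation theorem.

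\section{Periodic Sequences and Cantor Groups}\label{sec:cantor}

In this section and the next, $T\om = \om\cdot\om_0$ is a minimal translation of a Cantor group $\Omega$. The following lemma is standard; compare \cite{a}.

\begin{lemma}\label{lem:periods}
There are integers $q_k \ge 200$, $k \ge 1$, such that, with $n_0=1$ and $n_k = q_1\cdots q_k$, every $n_k$-periodic real sequence is of the form $(h(T^j e))_{j\in\Z}$ for some $h \in C(\Omega,\R)$.
\end{lemma}

\begin{proof}
In a totally disconnected compact group, every neighborhood of the identity contains an open subgroup \cite[Theorem~7.7]{hr}. Open subgroups of $\Omega$ have finite index by compactness, and they are infinite since no point is isolated. We can therefore choose open subgroups $\Omega = \Omega_0 \supset \Omega_1 \supset \cdots$ with $q_k = [\Omega_{k-1}:\Omega_k] \ge 200$, by taking $\Omega_k$ so small that $200$ given elements of $\Omega_{k-1}$ lie in different cosets. The orbit of $e$ meets every coset of $\Omega_k$, so $\Omega/\Omega_k$ is cyclic of order $n_k$ and generated by the class of $\om_0$. Thus an $n_k$-periodic sequence defines a function on $\Omega/\Omega_k$, and hence a locally constant function on $\Omega$.
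\end{proof}

\section{Linearly Distal Sequences}\label{sec:distal}

In this section we construct the function whose values will be the eigenvalues. For $x \in \R$ and an integer $q \ge 1$, write $|x|_q = \dist(x,q\Z)$. We begin with a finite version of the problem.

\begin{lemma}\label{lem:perm}
For every $q \ge 2$, there is a permutation $\pi$ of $\{0,\dots,q-1\}$ such that
$$
|\pi(a)-\pi(b)|_q \cdot |a-b|_q \ge \frac{q}{48} \qquad \text{whenever } a \ne b.
$$
\end{lemma}

\begin{proof}
If $m \ge 1$ and $p$ is the integer nearest to $m\sqrt2$, then $1 \le |2m^2-p^2| \le 4m\,|m\sqrt2-p|$. That is,
\begin{equation}\label{equ:sqrt2}
|m\sqrt2|_1 \ge \frac1{4m}.
\end{equation}
By Dirichlet's theorem, there are coprime $p,s$ with $1 \le s \le q$ and $|s\sqrt2-p| \le 1/q$. By \eqref{equ:sqrt2}, $s \ge q/4$. For $0 \le j < s$, the point $j\sqrt2$ is within $1/q$ of $jp/s$, and $jp/s$ runs through all multiples of $1/s$ modulo one. Hence the points $j\sqrt2$, $0 \le j < q$, cut the circle $\R/\Z$ into arcs of length at most $1/s+2/q \le 6/q$.

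List the elements of $\{0,\dots,q-1\}$ as $z(0),\dots,z(q-1)$, first the even ones in increasing order and then the odd ones in decreasing order. Cyclically adjacent entries differ by at most $2$, so $|z(a)-z(b)| \le 2|a-b|_q$. Let $\pi(a) \in \{0,\dots,q-1\}$ be the rank of the fractional part of $z(a)\sqrt2$ among these $q$ fractional parts. For $a \neq b$, the points $z(a)\sqrt2$ and $z(b)\sqrt2$ are joined by $|\pi(a)-\pi(b)|_q$ of the arcs above, and so
$$
\frac{1}{8|a-b|_q} \le \big|(z(a)-z(b))\sqrt2\,\big|_1 \le \frac6q\,|\pi(a)-\pi(b)|_q. \qedhere
$$
\end{proof}

\begin{prop}\label{prop:distal}
There is $g \in C(\Omega,\R)$ such that, with $K = 20000$,
\begin{equation}\label{equ:distal}
|g(T^n\om)-g(\om)| \ge \frac{1}{K|n|} \qquad \text{for all } \om \in \Omega \text{ and } n \in \Z\setminus\{0\}.
\end{equation}
\end{prop}

\begin{proof}
Take $q_k$ and $n_k$ from Lemma~\ref{lem:periods}, and let $\pi_k$ be the permutation from Lemma~\ref{lem:perm} with $q = q_k$. The $k$-th digit of $j \in \Z$ is the remainder $a_k(j) \in \{0,\dots,q_k-1\}$ of $\lfloor j/n_{k-1}\rfloor$ modulo $q_k$. It is $n_k$-periodic in $j$. Put
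$$
d^{(k)}_j = \sum_{v=1}^k \frac{\pi_v(a_v(j))}{n_v}, \qquad d_j = \lim_{k\to\infty} d^{(k)}_j .
$$
Since mixed radix expansions of integers are unique, $d^{(k)}$ takes $n_k$ distinct values on a period, all of them multiples of $1/n_k$. Since the $v$-th term lies between $0$ and $1/n_{v-1}-1/n_v$, we have
\begin{equation}\label{equ:tail}
0 \le d_j - d_j^{(k)} \le 1/n_k .
\end{equation}
By Lemma~\ref{lem:periods} and uniform convergence on the dense orbit of $e$, there is $g \in C(\Omega,\R)$ with $g(T^je) = d_j$. By density again, it suffices to show $|d_{j+n}-d_j| \ge 1/(Kn)$ for $j \in \Z$ and $n \ge 1$.

Choose $k \ge 1$ with $n_{k-1} < 200n \le n_k$, and let $m = \lfloor (j+n)/n_{k-1}\rfloor - \lfloor j/n_{k-1}\rfloor$. Then $0 \le m \le n/n_{k-1}+1$, which gives
$$
m\,n_{k-1} \le 201n \qquad\text{and}\qquad m \le q_k/100 .
$$

If $m=0$, then $0<n<n_{k-1}$, and $a_v(j+n) = a_v(j)$ for all $v \ge k$. Thus $d_{j+n}-d_j = d^{(k-1)}_{j+n}-d^{(k-1)}_j$ is a nonzero multiple of $1/n_{k-1}$, and $1/n_{k-1} > 1/(200n)$.

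If $m \ge 1$, then $|a_k(j+n)-a_k(j)|_{q_k} = m$. For every $i \in \Z$, we have $n_kd_i^{(k-1)} \in q_k\Z$, so \eqref{equ:tail} shows that $n_kd_i \in q_k\Z + \pi_k(a_k(i)) + [0,1]$. Using this for $i=j$ and $i=j+n$, we obtain from Lemma~\ref{lem:perm} that
$$
n_k|d_{j+n}-d_j| \ge \frac{q_k}{48m}-1 \ge \frac{q_k}{96m}.
$$
Hence $|d_{j+n}-d_j| \ge 1/(96\,m\,n_{k-1}) \ge 1/(96\cdot 201\,n) \ge 1/(Kn)$.
\end{proof}

\section{Diagonalization by a Power Series}\label{sec:diag}

In this section, $T$ may be any homeomorphism of a compact space $\Omega$. Let $\M$ be the space of families $X = (X_\om)_{\om\in\Omega}$ of real $\Z\times\Z$ matrices of the form
$$
X_\om(j,j+l) = x_l(T^j\om), \qquad x_l \in C(\Omega,\R), \qquad \|X\| := \sum_{l\in\Z}\|x_l\|_\infty < \infty .
$$
We call $x_l$ the $l$-th diagonal of $X$. The product $XY$ and the transpose $X^*$ have $l$-th diagonals $\sum_i x_i\cdot(y_{l-i}\circ T^i)$ and $x_{-l}\circ T^l$, respectively. Thus $\M$ is a Banach algebra with unit $I$, and $\|X^*\| = \|X\|$. Each $X_\om$ is an operator on $\ell^2(\Z)$ of norm at most $\|X\|$.

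We say that $X$ has width at most $k$ if $x_l = 0$ for $|l|>k$; these bounds add under multiplication. We write $\diag X$ for the diagonal part of $X$. Let $\Delta \in \M$ have the diagonals $\pm1$ equal to one and all others zero, so that $\|\Delta\| = 2$.

\begin{thm}\label{thm:diag}
Suppose $g \in C(\Omega,\R)$ obeys \eqref{equ:distal} for some $K>0$. Let $D \in \M$ be the diagonal element with $D_\om(j,j) = g(T^j\om)$, and let $\rho = 1/(25K)$. For $0<\eps<\rho$, there are $U,W \in \M$, with $W$ diagonal and $UU^*=U^*U=I$, such that
\begin{equation}\label{equ:conj}
UDU^* = D+\eps\Delta+W
\end{equation}
and the diagonals of $U$ obey
\begin{equation}\label{equ:decay}
\sum_{l\in\Z} (\rho/\eps)^{|l|}\,\|u_l\|_\infty \le \frac54 .
\end{equation}
\end{thm}

The idea is to differentiate \eqref{equ:conj} in $\eps$. If $U' = UA$ with $A$ antisymmetric, then $(UDU^*)' = U[A,D]U^*$. So we look for $G = \Delta + W'$ such that $B = U^*GU$ has zero diagonal, and then solve $[A,D] = B$ for $A$.

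\begin{proof}
Suppose $B \in \M$ is symmetric, has width at most $k$, and has $\diag B = 0$. Define $\Gamma B$ to have zero diagonal and
$$
(\Gamma B)_\om(i,j) = \frac{B_\om(i,j)}{g(T^j\om)-g(T^i\om)}, \qquad i \ne j.
$$
By \eqref{equ:distal}, $\Gamma B$ belongs to $\M$. It has width at most $k$, and
\begin{equation}\label{equ:gamma}
[\Gamma B,D] = B, \qquad (\Gamma B)^* = -\Gamma B, \qquad \|\Gamma B\| \le Kk\|B\| .
\end{equation}

\smallskip
\emph{The coefficients.} Put $U_0 = I$ and $R_0 = G_0 = B_0 = \Delta$. For $k \ge 1$, define in turn
\begin{equation}\label{equ:rec}
\begin{aligned}
U_k &= \frac1k\sum_{a+b=k-1} U_a\,\Gamma B_b, &\qquad R_k &= \sum_{\substack{a+b+c=k\\ b<k}} U_a^*G_bU_c,\\
G_k &= -\diag R_k, & B_k &= R_k+G_k,
\end{aligned}
\end{equation}
where all indices are nonnegative. By induction, $U_k$ has width at most $k$, while $R_k$, $G_k$, $B_k$ are symmetric of width at most $k+1$, and $\diag B_k = 0$. In particular, $\Gamma B_k$ is defined. Note also that $\|G_k\| \le \|R_k\|$ and $\|B_k\| \le \|R_k\|$.

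\smallskip
\emph{Convergence.} For $b \le k-1$, \eqref{equ:gamma} gives $\|\Gamma B_b\| \le Kk\|R_b\|$. The factor $k$ cancels the $1/k$ in \eqref{equ:rec}, so for $k \ge 1$,
$$
\|U_k\| \le K\sum_{a+b=k-1}\|U_a\|\,\|R_b\|, \qquad \|R_k\| \le \sum_{\substack{a+b+c=k\\ b<k}}\|U_a\|\,\|R_b\|\,\|U_c\| .
$$
Let $\alpha_N = \sum_{k=0}^N\|U_k\|\rho^k$ and $\beta_N = \sum_{k=0}^N\|R_k\|\rho^k$, so that $\alpha_0=1$ and $\beta_0=2$. Multiply the two inequalities by $\rho^k$ and sum over $1 \le k \le N$. Since $b<k$ excludes $a=c=0$, we find
$$
\alpha_N \le 1+\tfrac1{25}\,\alpha_{N-1}\beta_{N-1}, \qquad \beta_N \le 2+(\alpha_N^2-1)\,\beta_{N-1}.
$$
As $1+\frac1{25}\cdot\frac54\cdot5 = \frac54$ and $2+\frac9{16}\cdot5<5$, induction yields
\begin{equation}\label{equ:bounds}
\alpha_N \le \tfrac54 \quad\text{and}\quad \beta_N \le 5 \qquad \text{for all } N.
\end{equation}

\smallskip
\emph{The conjugation.} By \eqref{equ:bounds} and the estimate $\|\Gamma B_k\| \le K(k+1)\|R_k\|$, the series
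$$
U = \sum_{k\ge0}\eps^kU_k, \qquad G = \sum_{k\ge0}\eps^kG_k, \qquad A = \sum_{k\ge0}\eps^k\,\Gamma B_k
$$
converge absolutely in $\M$ for $|\eps|<\rho$. Comparing coefficients, we see from \eqref{equ:gamma} and \eqref{equ:rec} that
$$
U' = UA, \qquad A^*=-A, \qquad U^*GU = \sum_{k\ge0}\eps^kB_k = [A,D].
$$
Thus $(UU^*)' = U(A+A^*)U^* = 0$, and so $UU^*=I$. Since $\|U-I\| \le \frac14$, the element $U$ is invertible, and $U^*U=I$ as well. Next,
$$
(UDU^*)' = U[A,D]U^* = G = \Delta+\sum_{k\ge1}\eps^kG_k .
$$
Integrating from $0$ to $\eps$ gives \eqref{equ:conj} with $W = \sum_{k\ge1}\eps^{k+1}G_k/(k+1)$, which is diagonal. Finally, since $U_k$ has width at most $k$, the left-hand side of \eqref{equ:decay} is at most $\sum_k(\rho/\eps)^k\eps^k\|U_k\| \le \frac54$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $g$ from Proposition~\ref{prop:distal} and apply Theorem~\ref{thm:diag} with $\eps = \rho e^{-r}$. Let $w \in C(\Omega,\R)$ be the $0$-th diagonal of $W$, and put $f = (g+w)/\eps$. By \eqref{equ:conj}, the operators \eqref{equ:oper} satisfy
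$$
H_\om = \eps^{-1}U_\om D_\om U_\om^* \qquad \text{for every } \om \in \Omega,
$$
with $U_\om$ unitary. The vectors $\psi_{\om,m} = U_\om\delta_m$ therefore form an orthonormal basis of eigenfunctions of $H_\om$, with eigenvalues $g(T^m\om)/\eps$. We have $|\psi_{\om,m}(n)| \le \|u_{m-n}\|_\infty$, and \eqref{equ:decay} reads $\sum_l e^{r|l|}\|u_l\|_\infty \le \frac54$. This proves \eqref{equ:ule}. Expanding in the same basis and using $|n-m| \le |j-n|+|j-m|$, we get
$$
e^{r|n-m|}\left|\left\langle\delta_n,e^{-itH_\om}\delta_m\right\rangle\right| \le \sum_{j\in\Z} e^{r|j-n|}\|u_{j-n}\|_\infty\, e^{r|j-m|}\|u_{j-m}\|_\infty \le \Big(\frac54\Big)^2<2,
$$
which is \eqref{equ:udl}. \hfill\qedsymbol

\section{Open Problems}

We end with two questions about the reach of the method.

The linear bound \eqref{equ:distal} is essential to our estimates. With $|n|^\tau$, $\tau>1$, in place of $|n|$, a factor $k^{\tau-1}$ would survive in the bound for $\|U_k\|$. Thus we have not reproved P\"oschel's theorem for general distal sequences, nor the multi-dimensional result of \cite{dg2}. Indeed, by the pigeonhole principle, no bounded sequence on $\Z^\nu$ with $\nu \ge 2$ is linearly separated.

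\medskip

\textit{Problem 1.} Is there an equally direct majorant argument that gives uniform localization on $\Z^\nu$ for $\nu \ge 2$?

\medskip

On the other hand, the group structure was used only to produce $g$. Any dynamical system that carries a continuous function obeying \eqref{equ:distal} satisfies the conclusion of Theorem~\ref{thm:main}.

\medskip

\textit{Problem 2.} Does every minimal homeomorphism of a Cantor set admit such a function?

\end{document}
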